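\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\cro}{\mathrm{cr}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\title{\bf An elementary proof of planarity at logarithmic scale in high genus quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\paragraph{Abstract.} Louf proved that in a uniform bipartite quadrangulation of genus proportional to its size, the ball around the root stays planar up to a logarithmic radius with high probability. We give a short proof of this theorem whose only inputs on maps are the bijections of Tutte and of Marcus and Schaeffer. In particular, it uses no recurrence coming from the KP hierarchy. The same tools give a short proof of his second theorem, on non-separating cycles of length two.

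\section{Introduction}

\paragraph{High genus maps}
A map is a surface obtained by gluing polygons along their sides. When the genus of a uniform random map is proportional to its size, its geometry is of hyperbolic type. This was first shown for maps with one face \cite{ACCR13,Ray15}. Budzinski and Louf then found the local limits of triangulations \cite{BL21} and of bipartite maps with prescribed face degrees \cite{BL22}. For triangulations, the diameter \cite{BCL23}, the separating systole \cite{Lou25} and typical distances \cite{Lio26} have been studied since.

We work in the setting of \cite{Lou22}. Let $\theta\in(0,1/2)$, let $g_n/n\to\theta$, and let $q^{(n)}$ be uniform among rooted bipartite quadrangulations of genus $g_n$ with $n$ faces.\footnote{We refer to the arXiv version of \cite{Lou22}. Its introduction has $2n$ faces and its proofs have $n$ faces. As $\theta$ is arbitrary, our statements cover both conventions.}

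\paragraph{The results}
The \emph{planarity radius} $\PR(q)$ is the largest $r$ for which the ball of radius $r$ around the root of $q$ is planar and has all its cycles contractible in $q$. Our purpose is to give a simpler proof of the main theorem of \cite{Lou22}. We obtain it with an explicit constant.

\begin{thm}\label{thm_planar}
Let $\lambda=\frac{12}{1-2\theta}$ and $0<a_\theta<\frac{1}{8\log\lambda}$. Then, with probability tending to $1$,
\[\PR(q^{(n)})\geq a_\theta\log n.\]
\end{thm}

We also reprove the other theorem of that paper.

\begin{thm}\label{thm_short}
For some $k_\theta>0$, the probability that $q^{(n)}$ has a non-separating cycle of length $2$ is at least $k_\theta+o(1)$.
\end{thm}

Let $Q(n,g)$ be the number of rooted bipartite quadrangulations of genus $g$ with $n$ faces. Cutting along cycles reduces both theorems to inequalities between these numbers, and the difficulty lies in those inequalities. In \cite{Lou22} they are drawn from three substantial results: the Carrell--Chapuy recurrence \cite{CC15}, which comes from the KP hierarchy, the bounded ratio lemma of \cite{BL22}, and Chapuy's trisections \cite{Ch11}. We use none of the three, and obtain each inequality by adding, deleting or contracting one or two edges. The central one is the second part of the next statement.

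\begin{prop}\label{prop_genus}
(i) If $n\geq2$ and $g\geq1$, then $Q(n,g)\leq n^4\,Q(n-2,g-1)$.

(ii) For every $\eps>0$ there is $c_\eps>0$ such that, whenever $g\geq\eps n$,
\[Q(n+2,g+1)\geq c_\eps n^2\,Q(n,g).\]
\end{prop}

The idea is the following. Quadrangulations are encoded by labelled one-face maps. In linear genus, most of these maps have a positive fraction of their corners sharing a single label, and any four such corners can receive a new handle.

\paragraph{Structure of the paper}
Section~\ref{sec_def} fixes notation and states the two bijections. Section~\ref{sec_disc} compares the argument with earlier work. Proposition~\ref{prop_genus} is proved in Section~\ref{sec_prop} and Theorem~\ref{thm_planar} in Section~\ref{sec_planar}. Section~\ref{sec_short} is only needed for Theorem~\ref{thm_short}.

\section{Definitions}\label{sec_def}

A \emph{map} is a connected graph, with loops and multiple edges allowed, drawn on a closed oriented surface so that its faces are disks. It is considered up to orientation-preserving homeomorphism. Our maps are \emph{rooted} by an arrow placed in a corner, or equivalently by the oriented edge that follows the arrow around its vertex. The arrow stays in place when edges are added or deleted. It divides its corner in two, so a map with $n$ edges has $2n+1$ \emph{slots} where a new half-edge can be attached. The map with one vertex and no edge is allowed.

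A \emph{quadrangulation} is a map with faces of degree $4$ whose vertices are properly coloured in black and white, the root vertex being white. Let $\cQ(n,g)$ be the set of those with genus $g$ and $n$ faces. They have $2n$ edges, and there are $Q(n,g)$ of them, with $Q(0,0)=1$. By Euler's formula, $Q(n,g)=0$ if $n<2g$.

All \emph{cycles} are simple. A cycle is \emph{contractible} if it is homotopic to a point, and \emph{separating} if its complement in the surface is disconnected. The \emph{ball} $B_r(q)$ consists of the vertices within distance $r$ of the root vertex, with the edges and faces that they span. If all its cycles are contractible, it lifts to the universal cover of $q$, so it is planar. Hence $\PR(q)<r$ if and only if $B_r(q)$ contains a non-contractible cycle.

A map is \emph{unicellular} if it has one face. Its \emph{contour word} lists the edges met along that face, starting from the arrow. Each letter occurs twice, and every such word, up to renaming the letters, describes exactly one unicellular map. Two edges \emph{cross} if their occurrences alternate. Words without crossings describe plane trees. A \emph{labelling} gives an integer to each vertex, $0$ to the root vertex, so that adjacent labels differ by at most $1$. Let $\cL(n,g)$ be the set of labelled unicellular maps of genus $g$ with $n$ edges, and $L(n,g)$ its cardinality.

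We use two classical facts.
\begin{itemize}
\item \emph{Tutte's bijection} (\cite{Tut63}, see \cite[Section 2.2]{CMS09}): $Q(n,g)$ is also the number of all rooted maps of genus $g$ with $n$ edges.
\item \emph{The Marcus--Schaeffer bijection} \cite[Corollary 2]{CMS09}:
\begin{equation}\label{eq_MS}
2L(n,g)=(n+2-2g)\,Q(n,g).
\end{equation}
\end{itemize}

\section{Discussion}\label{sec_disc}

\paragraph{What comes from earlier work}
The outer frame is that of \cite{Lou22}. Cutting along a cycle with a tail and filling the holes, moving genus from a small piece to a large one, and using a second moment for Theorem~\ref{thm_short} are all ideas of that paper. It also uses \eqref{eq_MS}, together with trisections, for a stronger form of Proposition~\ref{prop_genus}(i). Bounding a ratio by contracting an edge at a vertex of small degree is an idea of \cite{BL21}. Inequality \eqref{eq_join} below is one term of the root edge decomposition of labelled unicellular maps, which Chapuy \cite{Ch19} related to the quadratic recurrence for the fixed genus asymptotic constants. Removing two crossing edges is a step in the classification of surfaces, and finding non-contractible cycles with a breadth-first tree is standard \cite{Tho90}.

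\paragraph{What is different}
The recurrence of \cite{CC15} enters \cite{Lou22} through its genus term and its quadratic term. Here the first is replaced by the existence of a frequent label, which we believe to be the main new point, and the second by joining two labelled maps with an edge. The bounded ratio lemma becomes a single contraction once it is read on general maps. Trisections can be dropped because the crude bound (i) is enough for Theorem~\ref{thm_planar}, and only one handle has to be moved. For Theorem~\ref{thm_short}, we count only the cycles of length $2$ that meet no other one, which removes the case analysis of intersecting cycles.

\paragraph{Limits of the method}
Our proof of Proposition~\ref{prop_genus}(ii) needs the genus to be linear in the size, as it is in both theorems, whereas the recurrence gives that inequality in every genus. We have not tried to optimise constants or exponents. For triangulations, estimates sharper than Lemma~\ref{lem_pairs} are obtained in \cite{Lou25} from the Goulden--Jackson recurrence \cite{GJ08} and the results of \cite{BL21,BCL23}.

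\section{Proof of Proposition~\ref{prop_genus}}\label{sec_prop}

We may assume $n\geq 2g\geq2$, as the other cases are trivial. The factor in \eqref{eq_MS} is then positive, and it is the same for $(n,g)$ and $(n\pm2,g\pm1)$. So it suffices to prove both parts with $L$ in place of $Q$. We use two operations on unicellular maps.

\paragraph{Adding a bridge}
Two labelled maps with contour words $A$ and $B$ can be joined by a new edge $e$ between their root vertices, which gives the word $eAeB$. This is injective, so
\begin{equation}\label{eq_join}
\sum_{\substack{n_1+n_2=n\\ g_1+g_2=g}}L(n_1,g_1)L(n_2,g_2)\leq L(n+1,g).
\end{equation}
The term $n_2=g_2=0$ shows that $L(n,g)$ is non-decreasing in $n$.

\paragraph{Adding a handle}
Choose four slots, with repetitions allowed. They cut the contour word as $ABCDE$. Join the first slot to the third by an edge $e$, and the second to the fourth by an edge $f$. The new map has the same vertices and a single face, with contour word
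\[A\,e\,D\,f\,C\,e\,B\,f\,E.\]
So its genus is larger by one. Conversely, every word in which $e$ and $f$ cross has this form, up to exchanging $e$ and $f$. Deleting two crossing edges is therefore the inverse operation.

\begin{proof}[Proof of (i)]
Let $\cro(u)$ be the number of pairs of crossing edges of $u$. A labelling remains valid when edges are deleted, and a map with $n-2$ edges has $\binom{2n}{4}$ choices of four slots. Hence
\begin{equation}\label{eq_remove}
\sum_{u\in\cL(n,g)}\cro(u)\leq\binom{2n}{4}L(n-2,g-1)\leq n^4L(n-2,g-1).
\end{equation}
Since $g\geq1$, every $\cro(u)$ is at least $1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Give each half-edge and each slot the label of its vertex, and let $K(u)$ be the largest number of half-edges of $u$ with a common label. Adding a handle at four slots of equal label keeps the labelling valid, and this can be done in at least $K(u)^4/24$ ways. The operation can be undone once the pair of new edges is known, and there are $\binom{n+2}{2}\leq\frac32n^2$ pairs. So, for all $n\geq2g\geq2$,
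\begin{equation}\label{eq_add}
\sum_{u\in\cL(n,g)}K(u)^4\leq36\,n^2\,L(n+2,g+1).
\end{equation}
We show that $K(u)$ is usually of order $n$, by comparing two rough counts.

First we bound $L(n,g)$ from below. A map of $\cL(2h,h)$ has one vertex, so it has $K=4h$, and \eqref{eq_add} gives $L(2h+2,h+1)\geq h^2L(2h,h)$ for $h\geq 1$. Since $L(2,1)=1$, $g!\geq(g/3)^g$ and $g\leq2^g$,
\begin{equation}\label{eq_lower}
L(n,g)\geq L(2g,g)\geq\big((g-1)!\big)^2\geq(g/6)^{2g}.
\end{equation}

Next we count the maps for which $K$ is small. Choose a spanning tree in each $u\in\cL(n,g)$ and cut the $2g$ other edges in the middle. We call the resulting labelled tree with $4g$ dangling half-edges the \emph{skeleton} of $u$. The walk around it has $2n$ steps of five kinds: follow a new edge with label increment $-1$, $0$ or $1$, return along an edge, or pass a dangling half-edge. So there are at most $5^{2n}$ skeletons. To recover $u$ from its skeleton, we repeatedly choose the partner of the first unmatched half-edge. Only three labels are possible for this partner, which leaves at most $3K(u)$ choices.

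Let $\delta=5^{-1/\eps}/36$. As $n\leq g/\eps$, the number of maps with $K(u)\leq\delta g$ is at most
\[5^{2n}(3\delta g)^{2g}\leq(g/12)^{2g}\leq\tfrac12L(n,g).\]
Thus at least half of the maps have $K(u)>\delta g\geq\delta\eps n$, and \eqref{eq_add} gives (ii) with $c_\eps=(\delta\eps)^4/72$.
\end{proof}

\section{Planar neighbourhoods of the root}\label{sec_planar}

We first bound the number of quadrangulations with small planarity radius by a sum of products of the numbers $Q$, and then estimate that sum. Set
\[S(n,g)=\sum_{\substack{n_1+n_2=n,\ g_1+g_2=g\\ g_1,g_2\geq1}}Q(n_1,g_1)Q(n_2,g_2).\]

\subsection{Cycles with tails}

\begin{lem}\label{lem_cut}
Let $r,g\geq1$ and $N=n+2r$. The number of $q\in\cQ(n,g)$ with $\PR(q)<r$ is at most
\[24r^3\big(2N\,Q(N,g-1)+S(N,g)\big).\]
\end{lem}

\begin{proof}
Take such a $q$, with root vertex $\rho$. Let $T$ be a breadth-first spanning tree of $B_r(q)$, grown from $\rho$ and containing the root edge. Each other edge of the ball, with the paths of $T$ from its ends to $\rho$, forms a closed walk of length at most $2r+1$. These walks generate the fundamental group of the ball, so one of them is non-contractible in $q$. It traces a non-contractible cycle of length $2k$ and a path of length $p\geq0$ from $\rho$ to that cycle, with $k+p\leq r$. If it does not use the root edge, it does not visit the other end of that edge either, and we add the root edge to the path. We now have a cycle with a tail, containing the root edge, with $k\geq1$ and $k+p\leq r+1$.

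Taken alone, this subgraph is a rooted planar map with two faces, of degrees $2k$ and $2(k+p)$. We call it the \emph{shape}. It is determined by $(k,p)$ and by one of at most $8r$ oriented edges, so there are at most $\binom{r+2}{2}\cdot8r\leq24r^3$ shapes.

For each shape, fix an order of its two faces, an edge $e$ of its cycle, and for each face a \emph{cap}: a polygon of the same degree divided into exactly $r$ quadrangles. Caps exist. Indeed, diagonals divide a $2j$-gon into $j-1$ quadrangles if $j\geq2$, a pendant edge turns a digon into one quadrangle, and joining a new vertex to two opposite corners of a quadrangle adds one more.

Now cut $q$ along all edges of the cycle and of the tail. This makes two holes, whose boundaries are the contours of the two faces of the shape. Glue in the caps, and mark the copies $e_1,e_2$ of $e$. Given the shape, this operation is injective: $e_i$ locates the $i$-th cap, and once the caps are removed, the shape says how to glue the boundaries and where the root is.

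If the cycle is non-separating, the result is a quadrangulation of genus $g-1$ with $N$ faces, rooted at $e_1$, with one marked edge $e_2$. There are at most $2N\,Q(N,g-1)$ of these. Otherwise the result is a pair of quadrangulations rooted at $e_1$ and $e_2$, with $N$ faces and genus $g$ in total. Neither has genus $0$, since the cycle does not bound a disk. There are $S(N,g)$ such pairs.
\end{proof}

\subsection{Two counting lemmas}

The first lemma is a bounded ratio lemma for quadrangulations.

\begin{lem}\label{lem_ratio}
If $v=n+2-2g\geq3$, then $Q(n,g)\leq128\,(n/v)^2\,Q(n-1,g)$.
\end{lem}

\begin{proof}
By Tutte's bijection we may count general maps. Take a uniform rooted map of genus $g$ with $n$ edges. Its vertices and faces number $v$ in total, so by duality it has at least $v/2$ vertices with probability at least $1/2$. Suppose this happens. The degrees sum to $2n$, so at least $v/4$ vertices have degree at most $8n/v$. Each of them is the origin of an oriented edge that is not a loop, since $v/2>1$.

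The law of the map is invariant under rerooting at a uniform oriented edge. So with probability at least $\frac12\cdot\frac{v/4}{2n}$, the root edge is not a loop and its origin has degree $d\leq8n/v$. In that case contract the root edge, which preserves the genus. The $d-1$ other half-edges of its origin form a possibly empty interval around the merged vertex, and we put the arrow just before this interval. The new rooted map and $d$ determine the old map. Hence $\frac{v}{16n}Q(n,g)\leq\frac{8n}{v}Q(n-1,g)$.
\end{proof}

From now on, let $\eps=\frac13\min(\theta,\frac12-\theta)$ and $I=[2\eps,\frac12-2\eps]$, so that $\theta$ is interior to $I$. Estimates with $O(\cdot)$ hold for $n$ large, with constants depending only on $\theta$. To bound $S$, we compare it with a weighted sum in which genus $0$ is allowed:
\[W(n,g)=\sum_{\substack{n_1+n_2=n\\ g_1+g_2=g}}(2n_1+1)(2n_2+1)\,Q(n_1,g_1)Q(n_2,g_2).\]

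\begin{lem}\label{lem_pairs}
If $g/n\in I$, then $W(n,g)=O\big(n\,Q(n,g)\big)$ and $S(n,g)=O\big(n^{-1/2}Q(n,g)\big)$.
\end{lem}

\begin{proof}
Attach a pendant edge at a slot of a general map of genus $h$ with $m$ edges, and mark the new vertex. This is injective, and the new map has fewer than $m+3-2h$ vertices. By Tutte's bijection and \eqref{eq_MS},
\[(2m+1)Q(m,h)\leq(m+3-2h)Q(m+1,h)=2L(m+1,h).\]
So \eqref{eq_join} gives $W(n,g)\leq4L(n+3,g)$, which is $O(n\,Q(n,g))$ by \eqref{eq_MS} and Lemma~\ref{lem_ratio}.

For $S$, by symmetry it is enough to sum the non-zero terms with $n_2\leq n_1$. They have $n_1\geq n/2$ and $n_2\geq2g_2\geq2$. If $n_2>\sqrt n$, the same term appears in $W(n,g)$ with weight at least $n^{3/2}$. If $n_2\leq\sqrt n$, then $g_1\geq g-\sqrt n\geq\eps n_1$, and we move one handle from the small piece to the large one. By the two parts of Proposition~\ref{prop_genus},
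\[Q(n_1,g_1)Q(n_2,g_2)\leq\frac{4n_2^4}{c_\eps n^2}\,Q(n_1+2,g_1+1)\,Q(n_2-2,g_2-1).\]
The last product appears in $W(n,g)$ with weight $(2n_1+5)(2n_2-3)\geq nn_2/2$. So our term is at most $8n_2^3/(c_\eps n^3)\leq8c_\eps^{-1}n^{-3/2}$ times a term of $W(n,g)$. In each of the two cases, no term of $W(n,g)$ is used twice. Hence $S(n,g)=O(n^{-3/2}W(n,g))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_planar}}

Let $g=g_n$, $r=\lceil a_\theta\log n\rceil$ and $N=n+2r$, so that $g/N\to\theta$. By Proposition~\ref{prop_genus}(ii) and Lemma~\ref{lem_ratio},
\[Q(N,g-1)\leq c_\eps^{-1}N^{-2}Q(N+2,g)=O\big(N^{-2}Q(N,g)\big).\]
For $m\geq n$ we have $\frac{m}{m+2-2g}\leq\frac{n}{n-2g}$, which tends to $\frac1{1-2\theta}$. Since $128<12^2$, applying Lemma~\ref{lem_ratio} $2r$ times gives $Q(N,g)\leq\lambda^{4r}Q(n,g)$ for $n$ large. Lemmas~\ref{lem_cut} and~\ref{lem_pairs} now yield
\[\P\big(\PR(q^{(n)})<r\big)=O\left(r^3N^{-1/2}\,\frac{Q(N,g)}{Q(n,g)}\right)=O\left((\log n)^3\,n^{4a_\theta\log\lambda-1/2}\right),\]
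and this tends to $0$.\qed

\section{Short non-contractible cycles}\label{sec_short}

For Theorem~\ref{thm_short} we need Proposition~\ref{prop_genus}(i) with the right exponent. It follows from the same count of skeletons as before.

\subsection{Counting crossings}

\begin{lem}\label{lem_cross}
If $g/n\in I$, then $Q(n,g)=O\big(n^2Q(n-2,g-1)\big)$.
\end{lem}

\begin{proof}
Let $\eta=5^{-1/\eps}/144$ and $M=\lfloor\eta g^2\rfloor$. By \eqref{eq_remove} and \eqref{eq_MS}, it suffices to show that at most half of the maps $u\in\cL(n,g)$ have $\cro(u)\leq M$.

Such a map is determined by its skeleton and by the one-vertex map obtained by contracting its spanning tree, since the latter says how the dangling half-edges are paired. Contraction erases the letters of the tree from the contour word. This leaves a word of length $4g$ with at most $M$ crossings. Record the positions of the first occurrences in this word. At each second occurrence, record how many letters were opened after the current letter and are not yet closed. These data determine the word, and the $2g$ recorded numbers sum to the number of crossings.

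For $n$ large, $\binom{M+2g}{2g}\leq\big(3(M+2g)/(2g)\big)^{2g}\leq(3\eta g)^{2g}$. By \eqref{eq_lower}, the number of maps with $\cro(u)\leq M$ is therefore at most
\[5^{2n}\,2^{4g}\binom{M+2g}{2g}\leq\big(12\cdot5^{1/\eps}\eta g\big)^{2g}=(g/12)^{2g}\leq\tfrac12L(n,g).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm_short}}

Write $g=g_n$. Call a cycle of length $2$ \emph{good} if it is non-separating and shares no vertex with another cycle of length $2$. Let $X$ be the number of good cycles in $q^{(n)}$.

\paragraph{First moment}
Take two distinct edges in a map of $\cQ(n-8,g-1)$ and open each of them into a digon. Connect the two digons by a tube made of five cycles $\gamma_0,\dots,\gamma_4$ of length $2$, where $\gamma_0$ and $\gamma_4$ are the digons and consecutive cycles are joined by two disjoint edges that bound two quadrangles. The result is in $\cQ(n,g)$.

The cycle $\gamma_2$ goes around the new handle, so it is non-separating. Apart from the edges of $\gamma_2$, each of its vertices has just one edge to $\gamma_1$ and one to $\gamma_3$, so $\gamma_2$ is good. The construction can be undone from $\gamma_2$, because the six new vertices are those within distance $1$ of it. Hence
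\[\E X\geq\binom{2n-16}{2}\frac{Q(n-8,g-1)}{Q(n,g)}.\]
By Lemmas~\ref{lem_cross} and~\ref{lem_ratio}, this is at least some constant $b=b(\theta)>0$ for $n$ large.

\paragraph{Second moment}
Take $q\in\cQ(n,g)$ with an ordered pair $(\gamma,\gamma')$ of distinct good cycles. They are vertex-disjoint. Forget the root, cut along both cycles, and close each of the four holes into a marked edge. We number these four edges. There is only one way to glue two digons that respects colours and orientation, so the result determines $(q,\gamma,\gamma')$ up to at most $2n$ choices of root.

If the result is connected, it has genus $g-2$, and we root it at its first marked edge. Otherwise, as neither cycle separates $q$, it has two components of total genus $g-1$, each with one copy of $\gamma$ and one of $\gamma'$. We root each at its copy of $\gamma$. Counting the choices of the remaining marked edges, we get
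\[Q(n,g)\,\E[X(X-1)]\leq(2n)^4Q(n,g-2)+2n\,W(n,g-1).\]
By Proposition~\ref{prop_genus}(ii) and Lemma~\ref{lem_ratio}, $Q(n,g-j)=O(n^{-2j}Q(n,g))$ for $j=1,2$. With Lemma~\ref{lem_pairs}, this shows that $\E[X(X-1)]$ is at most some constant $C=C(\theta)$ for $n$ large.

By the Cauchy--Schwarz inequality, for $n$ large,
\[\P(X>0)\geq\frac{(\E X)^2}{\E X+C}\geq\frac{b^2}{b+C},\]
and we take $k_\theta=b^2/(b+C)$.\qed

\end{document}
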